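\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\mld}{\operatorname{mld}}
\newcommand{\vmld}{\operatorname{vmld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}

\title{Inversion of adjunction for log canonical fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Precise inversion of adjunction and lower semi-continuity in families both fail
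for log canonical singularities that are not klt. We prove corrected forms of
both statements for generically klt families over a base of klt type. We also
prove an addition formula for the minimal log discrepancies of all base changes
of sufficiently high order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Minimal log discrepancies measure the singularities that occur in the minimal
model program. Shokurov \cite{Sho04} showed that flips terminate if these numbers
have two properties: lower semi-continuity (LSC) and the ascending chain condition
(ACC). Their behavior under restriction to a divisor is the subject of the
PIA (precise inversion of adjunction) conjecture.

\begin{conj}[{PIA conjecture, \cite[17.3]{K+92}}]\label{conj:PIA}
Let $(X,D+\Delta)$ be a log pair, where $D$ is a normal prime Cartier divisor that
is not a component of $\Delta$. Then every closed point $x\in D$ satisfies
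\[
\mld_x(X,D+\Delta)=\mld_x(D,\Delta|_D).
\]
\end{conj}

The conjecture was proved for smooth $X$ in \cite{EMY03} and for locally complete
intersections in \cite{EM04}. Nakamura and Shibata \cite{NS22,NS25} proved it when
$D$ is klt and $X$ is a complete intersection in a quotient singularity.
Their paper \cite{NS25} is our starting point. The following is now known.
\begin{itemize}
\item Proofs of the LSC conjecture have been given by Landi \cite{Lan} and by Liu
\cite{Liu}. Gongyo, Nakamura and Shibata \cite{GNS} showed that LSC implies
Conjecture \ref{conj:PIA} when $X$ is $\mathbb{Q}$-Gorenstein and $D$ is klt.
\item Conjecture \ref{conj:PIA} holds when $\dim X\le4$ \cite{NS4}, and it is false
in every dimension at least five \cite{NS26}. In the counterexamples, $X$ is klt
and $D$ is log canonical. It is also shown in \cite{NS26} that minimal log
discrepancies of log canonical fibers need not be lower semi-continuous in a family.
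\end{itemize}

Thus, when $D$ is not klt, the left-hand side of Conjecture \ref{conj:PIA} is a new
number. The purpose of this paper is to find out how it depends on $X$. We regard
$X$ as a one-parameter deformation of $D$, and we compare deformations that belong
to one larger family.

Let $f\colon(X,\Delta)\to Z$ be a flat $\mathbb{Q}$-Gorenstein family of log
canonical pairs, and suppose that the fibers $X_{z'}$ are klt for all $z'$ in a
dense open set $Z^\circ\subset Z$. We call this a \textit{generically klt family}
(see Definition \ref{defi:family}). Fix a closed point $x\in X$ and set $z=f(x)$.
A morphism $\gamma\colon(C,c)\to(Z,z)$ from a smooth pointed curve gives a
deformation $X_C$ of the fiber $X_c=X_z$, and we set
\[
\mu_x(\gamma):=\mld_{(x,c)}(X_C,\Delta_C+X_c).
\]

\begin{thm}[$=$ Theorem \ref{thm:main}]\label{thm:A}
Suppose that $Z$ is of klt type at $z$. Then $\mu_x(\gamma)$ takes the same value
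for all $\gamma$ such that $X_C$ is klt at $(x,c)$.
\end{thm}

We call this value the \textit{virtual minimal log discrepancy} and denote it by
$\vmld_x(X/Z,\Delta)$. It is at most $\mld_x(X_z,\Delta_z)$, with equality if $X_z$
is klt at $x$. In particular, if Conjecture \ref{conj:PIA} holds for one klt
deformation $X_C$ in the family, then it holds for all of them. If it fails, it
always fails by the same amount. The curve $\gamma$ may be arbitrarily ramified,
and it may lie in the singular locus of $Z$.

The next theorem shows that the virtual invariant is also the contribution of the
fiber to the minimal log discrepancy of the total space.

\begin{thm}[$=$ Theorem \ref{thm:add}]\label{thm:B}
Suppose that $Z$ is of klt type at $z$. There is an integer $M$, depending only on
the family and on $x$, with the following property. Let $(Y,\Gamma)$ be any log
canonical pair of positive dimension, and let $\phi\colon(Y,y)\to(Z,z)$ be a
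morphism whose image meets $Z^\circ$. Then
\[
\mld_{(x,y)}(X_Y,\Delta_Y+f_Y^*\Gamma)\ge\mld_y(Y,\Gamma)+\vmld_x(X/Z,\Delta),
\]
and equality holds if $\phi^*\mm_z\subset\mm_y^M$.
\end{thm}

There is no bound here on the dimension or on the singularities of $Y$.
Semi-continuity in families is repaired by the same invariant.

\begin{thm}[$=$ Theorem \ref{thm:lsc}]\label{thm:C}
Suppose that $Z$ is of klt type. Then the function $x\mapsto\vmld_x(X/Z,\Delta)$
is lower semi-continuous on the closed points of $X$.
\end{thm}

All three statements become false if $\vmld$ is identified with the minimal log
discrepancy of the fiber; see Example \ref{ex} and \cite[Section 5]{NS26}.

We explain the proof of Theorem \ref{thm:A}. The known case of PIA does not allow
us to restrict to the fiber $X_z$. However, if two curves cross on a smooth surface
mapping to $Z$, then we can restrict the family over that surface to either curve.
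This settles the case of a smooth base. On a singular base, there is no evident
surface containing two given curves, and the strategy is to pass to a resolution
$B\to Z$. The smooth case gives a function on the fiber of $B$ over $z$. We prove
that it is constant along each rational curve in that fiber, by thickening the
curve to a surface with very negative normal bundle and then contracting it. The
proof is completed by the theorem of Hacon and McKernan \cite{HM07} that the fiber
is rationally chain connected. That theorem is also used in \cite{NS22,NS25}, where
it is applied to the total space in order to lift arcs. The thickening is a
standard argument from deformation theory (cf.\ \cite[Chapter II]{Kol96}).

We point out two limitations. First, this paper does not prove the ACC conjecture
or the termination of flips. Theorem \ref{thm:B} only transfers the ACC from a
class of bases to the corresponding base changes of high order. Second, our proofs
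use the main theorem of \cite{Lan,Liu} and its consequence in \cite{GNS}, which are
recent preprints. They are stated as Theorems \ref{thm:LSC} and \ref{thm:PIA}.

Section \ref{sec:pairs} collects the facts on log pairs that we use, and
Section \ref{sec:families} treats families. The case of a smooth base is proved in
Section \ref{sec:smooth}. Section \ref{sec:rational} contains the argument with
rational curves. The three theorems are proved in Section \ref{sec:main}.

\section*{Notation}
\begin{itemize}
\item We work over $\CC$ and use the terminology of \cite{KM98}. Points are closed
points, except for the generic point $\eta_W$ of a subvariety $W$.
\item A normal variety $Z$ is \textit{of klt type} at $z$ if $(Z,\Gamma)$ is klt
near $z$ for some effective $\mathbb{Q}$-divisor $\Gamma$.
\item For $f\colon X\to Z$ and $T\to Z$, we write $f_T\colon X_T\to T$ for the base
change. If $X_T$ is normal but disconnected, local invariants are computed on the
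component containing the point in question.
\end{itemize}

\section{Log pairs}\label{sec:pairs}

A \textit{log pair} $(V,\Theta)$ consists of a normal variety $V$ and an effective
$\mathbb{R}$-divisor $\Theta$ such that $K_V+\Theta$ is $\mathbb{R}$-Cartier.
We write $a_F(V,\Theta)$ for the log discrepancy of a prime divisor $F$ over $V$.
For a subvariety $W\subsetneq V$, the number $\mld_{\eta_W}(V,\Theta)$ is the infimum
of $a_F(V,\Theta)$ over all $F$ with center $W$.

Suppose that the pair is log canonical (lc). Take a log resolution on which the
ideal of $W$ becomes invertible. Then the infimum is attained by a component of the
inverse image of $W$ that dominates $W$.

If $H$ is an effective Cartier divisor through a point $p$ and $(V,\Theta+H)$ is lc,
then $\ord_FH\ge1$ for every $F$ with center $p$. Hence
\begin{equation}\label{eq:drop}
\mld_p(V,\Theta+H)\le\mld_p(V,\Theta)-1.
\end{equation}

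\begin{thm}[{\cite[Theorem 1.1]{Lan}, \cite[Theorem 1.1]{Liu}}]\label{thm:LSC}
For every log pair $(V,\Theta)$, the function $p\mapsto\mld_p(V,\Theta)$ is lower
semi-continuous.
\end{thm}

Suppose that $(V,\Theta)$ is lc. For a general point $p\in W$, we have
$\mld_p(V,\Theta)=\mld_{\eta_W}(V,\Theta)+\dim W$ by \cite[Proposition 2.1]{Amb99}.
Theorem \ref{thm:LSC} therefore gives
\begin{equation}\label{eq:lsc}
\mld_p(V,\Theta)\le\mld_{\eta_W}(V,\Theta)+\dim W\qquad\text{for every }p\in W.
\end{equation}

\begin{thm}[{\cite[Corollary 1.3]{GNS} and Theorem \ref{thm:LSC}}]\label{thm:PIA}
Let $V$ be a normal $\mathbb{Q}$-Gorenstein variety of dimension at least two. Let
$D$ be a prime Cartier divisor that is klt at a point $p\in D$. Let $\Theta$ be an
effective $\mathbb{R}$-Cartier divisor whose support does not contain $D$. Then
$\mld_p(V,D+\Theta)=\mld_p(D,\Theta|_D)$.
\end{thm}

We also use the classical forms of inversion of adjunction for a normal Cartier
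divisor $D$ on a normal $\mathbb{Q}$-Gorenstein variety $V$. If $D$ is klt at $p$,
then so is $V$ \cite[Theorem 5.50]{KM98}. If $(D,\Theta|_D)$ is lc at $p$, then so
is $(V,D+\Theta)$ \cite{Kaw07}.

\begin{lem}\label{lem:slice}
Let $(V,\Theta)$ be an lc pair with $V$ $\mathbb{Q}$-Gorenstein, and let
$W\subsetneq V$ be a subvariety. Let $h\colon V\to S$ be a morphism to a smooth
variety such that $h|_W$ is dominant and generically finite. For a general point
$p\in W$, the fiber $V'=h^{-1}(h(p))$ satisfies
\[
\mld_p(V',\Theta|_{V'})=\mld_{\eta_W}(V,\Theta).
\]
\end{lem}
\begin{proof}
Take a log resolution on which the ideal of $W$ becomes invertible. By generic
smoothness, it restricts to a log resolution of the general fiber $V'$, and log
discrepancies are preserved by adjunction.

Let $F_1,\dots,F_l$ be the components of the inverse image of $W$ that dominate
$W$. Since $p$ is general, the inverse image of $p$ is a union of components of
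the restrictions of the $F_i$, and each $F_i$ contributes at least one. Hence both
sides are equal to $\min_i a_{F_i}(V,\Theta)$.
\end{proof}

\section{Families of log canonical pairs}\label{sec:families}

\begin{defi}\label{defi:family}
An \textit{lc family} $f\colon(X,\Delta)\to Z$ over a variety $Z$ consists of the
following data.
\begin{enumerate}
\item A flat separated morphism $f\colon X\to Z$ of finite type whose fibers are
normal of pure dimension $n\ge1$.
\item A line bundle $L$ on $X$ and an isomorphism
$L|_U\simeq\omega_{U/Z}^{\otimes r}$ for some $r\ge1$, where $U\subset X$ is the
smooth locus of $f$.
\item A sum $\Delta=\sum d_j\Delta_j$, where $d_j\in\mathbb{R}_{>0}$ and each
$\Delta_j$ is an effective Cartier divisor containing no component of a fiber.
\end{enumerate}
We require that every fiber $(X_z,\Delta_z)$ be lc. The family is
\textit{generically klt} if there is a dense open set $Z^\circ\subset Z$ such that
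$X_z$ is klt for all $z\in Z^\circ$. In that case we fix such a set $Z^\circ$.
\end{defi}

Every base change of an lc family is an lc family. If $T$ is normal, then $X_T$ is
normal by \cite[Theorem 23.9]{Mat89}. For a log pair $(T,\Gamma)$, we have
\begin{equation}\label{eq:K}
K_{X_T}+\Delta_T+f_T^*\Gamma\sim_{\mathbb{R}}
\tfrac1rL_T+\Delta_T+f_T^*(K_T+\Gamma),
\end{equation}
because this holds outside a subset of codimension two. In particular, $X_T$ is
$\mathbb{Q}$-Gorenstein when $T$ is smooth.

The isomorphism in (2) is compatible with base change. Thus, if
$(T',\Gamma')\to(T,\Gamma)$ is proper, birational and crepant, where $\Gamma'$ need
not be effective, then the morphism
\begin{equation}\label{eq:crepant}
(X_{T'},\Delta_{T'}+f_{T'}^*\Gamma')\to(X_T,\Delta_T+f_T^*\Gamma)
\end{equation}
is also proper, birational and crepant.

\begin{lem}\label{lem:basic}
Let $f\colon(X,\Delta)\to T$ be an lc family over a smooth variety.
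\begin{enumerate}
\item If $H$ is a reduced simple normal crossing divisor on $T$, then
$(X,\Delta+f^*H)$ is lc.
\item If the family is generically klt, then $X$ is klt.
\item Let $H_1,\dots,H_l$ be smooth divisors meeting transversally at $f(p)$, where
$p\in X$, and let $T'$ be their intersection near $f(p)$. Suppose that $X_{T'}$ is
klt at $p$. Let $\Theta$ be an effective $\mathbb{R}$-Cartier divisor on $X$
containing no component of $X_{T'}$. Then
\[
\mld_p\Bigl(X,\Theta+\sum_if^*H_i\Bigr)=\mld_p(X_{T'},\Theta|_{X_{T'}}).
\]
\end{enumerate}
\end{lem}
\begin{proof}
For (1), we work near a point $t\in T$ and enlarge $H$ so that it has $\dim T$
components through $t$. The inverse image of each stratum of $H$ is normal and
$\mathbb{Q}$-Gorenstein, and $(X_t,\Delta_t)$ is lc. The assertion follows by
applying \cite{Kaw07} repeatedly.

For (2), suppose that $a_F(X,0)\le0$, and let $W$ be the center of $F$. If $W$ does
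not dominate $T$, then near a general point of $f(W)$ there is a smooth divisor $H$
containing $f(W)$. Then $a_F(X,f^*H)<0$, which contradicts (1). If $W$ dominates
$T$, then it meets a klt fiber. This is also impossible, because $X$ is klt near
such a fiber by inversion of adjunction.

For (3), inversion of adjunction shows that the inverse image of each
$H_1\cap\dots\cap H_i$ is klt at $p$. We then apply Theorem \ref{thm:PIA} $l$ times.
\end{proof}

\begin{defi}
Let $f\colon(X,\Delta)\to Z$ be an lc family, let $x\in X$, and set $z=f(x)$.
A \textit{test curve} at $x$ is a morphism $\gamma\colon C\to Z$ from a smooth
curve, together with a point $c\in C$ such that $\gamma(c)=z$. We write
$x_\gamma=(x,c)\in X_C$ and
\[
\mu_x(\gamma):=\mld_{x_\gamma}(X_C,\Delta_C+X_c).
\]
We say that $\gamma$ is \textit{klt} if $X_C$ is klt at $x_\gamma$.
\end{defi}

By Lemma \ref{lem:basic}(1) and the easy inequality in Conjecture \ref{conj:PIA}
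(\cite[17.2]{K+92}), we have
\[
0\le\mu_x(\gamma)\le\mld_x(X_z,\Delta_z).
\]
The second inequality is an equality when $X_z$ is klt at $x$, by
Theorem \ref{thm:PIA}. In a generically klt family, every test curve whose image
meets $Z^\circ$ is klt, by Lemma \ref{lem:basic}(2).

\begin{ex}\label{ex}
The following example is of the kind found in \cite{NS26}. Let the cyclic group $G$
of order three act on $\Af^5$ with weights $(0,1,2,1,1)$. Set $X=\Af^5/G$ and
$\Delta=0$, and define $f\colon X\to\Af^1$ by $x_1^3+x_2^3+x_3^3$. This is a
generically klt family with $Z^\circ=\Af^1\setminus\{0\}$. Let $x$ be the image of
the origin and let $D=X_0$.

The toric divisor with weights $\frac13(3,4,5,1,1)$ gives
\[
\mld_x(X,D)\le\tfrac{14}{3}-3=\tfrac53.
\]
On the other hand, $D$ is the quotient by $G$ of the product of $\Af^2$ and the cone
over the Fermat cubic $E$. Blowing up the singular locus of this product gives a
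smooth variety on which $G$ acts freely. The exceptional divisor $E\times\Af^2$ has
log discrepancy zero, and the fiber over the origin is $E\times\{0\}$. Hence
$\mld_x(D,0)=2$.

Thus $\mu_x\le5/3$ for the identity test curve, whereas $\mu_x=2$ for the constant
test curve. So the klt assumption on the curve in Theorem \ref{thm:A} is necessary.
Moreover, the toric divisor with weights $\frac13(3,1,2,1,1)$ gives
\[
\mld_x(X,0)\le\tfrac83<\mld_0(\Af^1,0)+\mld_x(D,0).
\]
So $\vmld$ cannot be replaced with the minimal log discrepancy of the fiber in
Theorem \ref{thm:B}.
\end{ex}

\section{PIA formula over a smooth base}\label{sec:smooth}

\begin{prop}\label{prop:smooth}
Let $f\colon(X,\Delta)\to B$ be an lc family over a smooth variety, and let
$x\in X$. Then any two klt test curves $\gamma_i\colon(C_i,c_i)\to B$ $(i=1,2)$ at
$x$ satisfy $\mu_x(\gamma_1)=\mu_x(\gamma_2)$.
\end{prop}
\begin{proof}
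After shrinking $B$ and the curves, we may choose an \'etale morphism
$\rho\colon B\to\Af^b$ with $\rho(f(x))=0$. Using the morphism
\[
C_1\times C_2\to\Af^b;\qquad(s_1,s_2)\mapsto\rho\gamma_1(s_1)+\rho\gamma_2(s_2),
\]
we form the fiber product $(C_1\times C_2)\times_{\Af^b}B$. It is \'etale over
$C_1\times C_2$. Let $T$ be its component through $o=(c_1,c_2,f(x))$. Then $T$ is a
smooth surface with a morphism to $B$.

The maps $s\mapsto(s,c_2,\gamma_1(s))$ and $s\mapsto(c_1,s,\gamma_2(s))$ embed $C_1$
and $C_2$ in $T$ near $o$. Their images meet transversally at $o$, and the morphism
$T\to B$ restricts to $\gamma_i$ on $C_i$.

The Cartier divisors $X_{C_1}$ and $X_{C_2}$ of $X_T$ are both klt at $(x,o)$, and
each restricts on the other to the fiber $X_o$. Applying Theorem \ref{thm:PIA} to
each of them gives
\[
\mu_x(\gamma_1)=\mld_{(x,o)}(X_T,\Delta_T+X_{C_1}+X_{C_2})=\mu_x(\gamma_2).\qedhere
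\]
\end{proof}

\begin{cor}\label{cor:ramify}
Let $\gamma\colon(C,c)\to Z$ be a klt test curve at $x$ for an lc family over any
variety $Z$. Let $\rho\colon(C',c')\to(C,c)$ be a non-constant morphism of smooth
curves. Then $\gamma\circ\rho$ is klt, and $\mu_x(\gamma\circ\rho)=\mu_x(\gamma)$.
\end{cor}
\begin{proof}
Replace $X_C$ with a klt open neighborhood of $x_\gamma$. Its general fiber over $C$
is klt by generic smoothness on a log resolution. Hence $X_{C'}$ is klt by
Lemma \ref{lem:basic}(2). Now apply Proposition \ref{prop:smooth} to the family
$X_C\to C$ and the test curves $\operatorname{id}_C$ and $\rho$.
\end{proof}

\section{Rational curves on a resolution of the base}\label{sec:rational}

In this section, $Z$ is an arbitrary variety, $z\in Z$ is a point, and
$\pi\colon B\to Z$ is a projective resolution of singularities.

\begin{lem}\label{lem:surface}
Let $V\subset Z$ be a dense open set over which $\pi$ is an isomorphism, and let
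$g\colon\PP^1\to\pi^{-1}(z)$ be a morphism. Then there are a smooth pointed surface
$(T,o)$, a morphism $\tau\colon(T,o)\to(Z,z)$, and smooth curves
$T_0,T_\infty\subset T$ through $o$ with the following properties for
$i\in\{0,\infty\}$.
\begin{enumerate}
\item The image $\tau(T_i)$ meets $V$.
\item The unique lift $T_i\to B$ of $\tau|_{T_i}$ sends $o$ to $g(i)$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $Z$ is affine. For $i\in\{0,\infty\}$, choose an arc
$\alpha_i\colon\Spec\CC[[t]]\to B$ that sends the closed point to $g(i)$ and the
generic point into $\pi^{-1}(V)$.

\smallskip
\textit{Step 1: a formal surface.}
Let $u,v$ be homogeneous coordinates on $\PP^1$, with $0=(v=0)$ and $\infty=(u=0)$.
Choose $d\ge1$ so large that
\begin{equation}\label{eq:van}
H^1\bigl(\PP^1,g^*T_B\otimes\OO(dj-2)\bigr)=0\qquad\text{for all }j\ge1.
\end{equation}
Let $P$ be the total space of $\OO(-d)$, and let $P_j$ be the $j$-th infinitesimal
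neighborhood of the zero section. Thus
$\OO_{P_j}=\bigoplus_{l=0}^j\OO(dl)$. We identify the fibers of $P_j$ over $0$ and
$\infty$ with $\Spec\CC[t]/(t^{j+1})$ by setting $t=u^d$ and $t=v^d$, respectively.

We construct compatible morphisms $g_j\colon P_j\to B$, starting with $g_0=g$, whose
restrictions to these two fibers are the truncations of $\alpha_0$ and
$\alpha_\infty$. Suppose that $g_{j-1}$ has been constructed. Since $B$ is smooth,
the local extensions of $g_{j-1}$ to $P_j$ form a torsor under the vector bundle
$\mathcal{E}_j=g^*T_B\otimes\OO(dj)$. By \eqref{eq:van}, we have
$H^1(\mathcal{E}_j)=0$, so a global extension exists. Its restriction over $i$
differs from the truncation of $\alpha_i$ by an element of the fiber
$\mathcal{E}_j|_i$. The map
\[
H^0(\mathcal{E}_j)\to\mathcal{E}_j|_0\oplus\mathcal{E}_j|_\infty
\]
is surjective, again by \eqref{eq:van}. We can therefore correct both restrictions
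at once, and we obtain $g_j$.

\smallskip
\textit{Step 2: contraction.}
The morphisms $\pi\circ g_j$ define a homomorphism
\[
\OO(Z)\to\varprojlim_jH^0(P_j,\OO_{P_j})=\prod_{l\ge0}H^0(\PP^1,\OO(dl))
\subset\CC[[u,v]].
\]
It sends the maximal ideal of $z$ into $(u,v)$, since $\pi g(\PP^1)=\{z\}$. Let
$\widehat\tau\colon\Spec\CC[[u,v]]\to Z$ be the corresponding morphism. By
construction, its restrictions to $(v=0)$ and $(u=0)$ are the arcs
$\pi\alpha_0(u^d)$ and $\pi\alpha_\infty(v^d)$.

\smallskip
\textit{Step 3: approximation.}
Let $N$ be a positive integer. By Artin approximation \cite[Theorem 1.10]{Art69},
there are an \'etale neighborhood $(T,o)$ of the origin in $\Af^2_{u,v}$ and a
morphism $\tau\colon T\to Z$ that agrees with $\widehat\tau$ modulo $(u,v)^N$. Let
$T_0$ and $T_\infty$ be the components through $o$ of $(v=0)$ and $(u=0)$. We check
(1) and (2) for $T_0$ when $N$ is large. The argument for $T_\infty$ is the same.

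Let $\Spec A\subset B$ be an affine neighborhood of $g(0)$, and let $y_1,\dots,y_m$
generate $A$. Choose $q\in\OO(Z)$ that does not vanish identically on the arc
$\pi\alpha_0$ and satisfies
\[
(q\ne0)\subset\pi\bigl(\Spec A\cap\pi^{-1}(V)\bigr).
\]
After replacing $q$ with a power, we can write $y_l=p_l/q$ with $p_l\in\OO(Z)$.

Let $e$ be the order of $q$ along $\pi\alpha_0(u^d)$. Each $p_l$ has order at least
$e$ along this arc. If $N>e$, then $q$ has order $e$ along $\tau|_{T_0}$ as well,
which gives (1). Moreover, each $p_l/q$ restricts to a function on $T_0$ that is
regular at $o$ and has value $y_l(g(0))$ there. This gives (2).
\end{proof}

Now let $f\colon(X,\Delta)\to Z$ be a generically klt family, and let $x\in X_z$.
For $b\in\pi^{-1}(z)$, the family $X_B\to B$ has a klt test curve at $(x,b)$: any
curve through $b$ meeting $\pi^{-1}(Z^\circ)$ will do. By
Proposition \ref{prop:smooth}, all klt test curves at $(x,b)$ give the same number.
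We denote it by $\mu(b)$.

\begin{prop}\label{prop:rational}
The following hold.
\begin{enumerate}
\item For every klt test curve $\gamma$ at $x$, there is a point $b\in\pi^{-1}(z)$
with $\mu_x(\gamma)=\mu(b)$.
\item If $b,b'\in\pi^{-1}(z)$ are joined by a chain of rational curves in
$\pi^{-1}(z)$, then $\mu(b)=\mu(b')$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), note that $C\times_ZB\to C$ is projective and surjective. Hence there is a
finite cover $C'\to C$ by a smooth curve over which $\gamma$ lifts to $B$. Let $b$
be the image in $B$ of a point of $C'$ over $c$. Then $\mu_x(\gamma)=\mu(b)$ by
Corollary \ref{cor:ramify}.

For (2), we may assume that $b=g(0)$ and $b'=g(\infty)$ for a morphism
$g\colon\PP^1\to\pi^{-1}(z)$. Apply Lemma \ref{lem:surface} with $V\subset Z^\circ$.
The test curves $\tau|_{T_0}$ and $\tau|_{T_\infty}$ meet $Z^\circ$, so they are
klt. They lift to test curves through $b$ and $b'$, respectively. Therefore
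\[
\mu(b)=\mu_x(\tau|_{T_0}),\qquad\mu(b')=\mu_x(\tau|_{T_\infty}).
\]
Both are also klt test curves at $(x,o)$ for the family $X_T\to T$, whose base is
smooth. The two numbers are equal by Proposition \ref{prop:smooth}.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

Throughout this section, $f\colon(X,\Delta)\to Z$ is a generically klt family.

\begin{thm}\label{thm:main}
Let $x\in X$, and suppose that $Z$ is of klt type at $z=f(x)$. Then $\mu_x(\gamma)$
takes the same value for all klt test curves $\gamma$ at $x$.
\end{thm}
\begin{proof}
After shrinking $Z$, we may assume that $(Z,\Gamma)$ is klt for some $\Gamma$. By
\cite[Corollary 1.5]{HM07}, every fiber of a resolution of the underlying variety
of a klt pair is rationally chain connected. The assertion now follows from
Proposition \ref{prop:rational}.
\end{proof}

We define $\vmld_x(X/Z,\Delta)$ to be this value. Until the end of the proof of
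Theorem \ref{thm:add}, we fix $x$ and $z$ as in Theorem \ref{thm:main} and write
$\mu=\vmld_x(X/Z,\Delta)$.

\begin{lem}\label{lem:generic}
Let $\psi\colon T\to Z$ be a morphism from a smooth variety whose image meets
$Z^\circ$. Let $E\subset T$ be a smooth prime divisor with $\psi(E)=\{z\}$, and set
$W=\{x\}\times E\subset X_T$. Then
\[
\mld_{\eta_W}(X_T,\Delta_T+f_T^*E)=\mu.
\]
Furthermore, there is a test curve $\gamma\colon(C,c)\to Z$ at $x$ that meets
$Z^\circ$ and satisfies
\[
\ord_c\gamma^*\mm_z\ge\ord_E\psi^*\mm_z,\qquad
\mld_{\eta_W}(X_T,\Delta_T)=\mld_{x_\gamma}(X_C,\Delta_C).
\]
\end{lem}
\begin{proof}
We may shrink $T$ around the generic point of $E$. So we may assume that
$\psi(T\setminus E)\subset Z^\circ$, and that there is a smooth morphism
$h\colon T\to\Af^{\dim T-1}$ which is \'etale on $E$. Let $c\in E$ be general, let
$C$ be the component through $c$ of the fiber of $h$, and set $\gamma=\psi|_C$.

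The curve $C$ is transversal to $E$. Hence $\gamma$ meets $Z^\circ$ and satisfies
the inequality on orders. The two equalities follow from Lemma \ref{lem:slice},
applied to $h\circ f_T$, and from Theorem \ref{thm:main}.
\end{proof}

The next proposition says that, over a curve of high order, the number $\mu$ is
computed by a divisor that has multiplicity one in the central fiber.

\begin{prop}\label{prop:deep}
There is a positive integer $M$ with the following property. If a test curve
$\gamma$ at $x$ meets $Z^\circ$ and $\ord_c\gamma^*\mm_z\ge M$, then
\[
\mld_{x_\gamma}(X_C,\Delta_C)=\mu+1.
\]
\end{prop}
\begin{proof}
The inequality $\ge$ holds for every klt test curve, by \eqref{eq:drop} and
Theorem \ref{thm:main}. If $\gamma$ is constant, then $X_C=X_z\times C$ and $X_z$ is
klt, so equality holds. We may therefore consider only non-constant curves.

\smallskip
\textit{Step 1: the choice of $M$.}
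Let $Z'\subset Z$ be a closed subvariety of positive dimension. Take a projective
resolution $B\to Z'$ such that
\[
\mm_z\OO_B=\OO_B\Bigl(-\sum_lm_lE_l\Bigr)
\]
with smooth prime divisors $E_l$. A curve in $Z'$ lifts to $B$ unless it lies in the
proper closed subset over which $B\to Z'$ is not an isomorphism. We start with
$Z'=Z$ and repeat the construction for the components of that subset. By Noetherian
induction, we obtain finitely many varieties $B$ such that every non-constant test
curve lifts to one of them. We discard those whose image does not meet $Z^\circ$.

For each remaining $B$ and each $l$, Lemma \ref{lem:generic} gives a divisor $F_l$
over $X_B$ with center $W_l=\{x\}\times E_l$ and
\[
a_{F_l}(X_B,\Delta_B+f_B^*E_l)=\mu.
\]
Set $e_l=\ord_{F_l}f_B^*E_l$. We choose $M\ge1$ such that $M\ge\sum_lm_le_l$ for
every $B$.

\smallskip
\textit{Step 2: the upper bound.}
Let $\gamma$ be as in the statement, and let $\beta\colon C\to B$ be a lift. We have
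$\sum_lm_l\ord_c\beta^*E_l\ge M$. Hence $\ord_c\beta^*E_l\ge e_l$ for some $l$. We
fix this $l$ and omit it from the notation. In particular, $\beta(c)\in E$.

Choose \'etale coordinates $y_1,\dots,y_b$ on $B$ near $\beta(c)$ with $E=(y_1=0)$.
Set $T=B\times C$, and let $H_j\subset T$ be the divisor defined by
$y_j-\beta^*y_j$. Near $(\beta(c),c)$, the divisors $H_j$ meet transversally and cut
out the graph of $\beta$. Let $p\in X_T=X_B\times C$ be the point
$((x,\beta(c)),c)$.

Take a model of $X_B$ on which $F$ is a divisor, form its product with $C$, and blow
up $F\times\{c\}$. Let $\widetilde F$ be the exceptional divisor over the generic
point of $F\times\{c\}$. Its center on $X_T$ is $W\times\{c\}$, which has dimension
$b-1$ and contains $p$. Both $y_1$ and $\beta^*y_1$ have order at least $e$ along
$\widetilde F$. Therefore
\[
a_{\widetilde F}(X_T,\Delta_T+f_T^*H_1)\le a_F(X_B,\Delta_B)+1-e=\mu+1.
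\]
The pair $(X_T,\Delta_T+f_T^*H_1)$ is lc near $p$ by Lemma \ref{lem:basic}(1). So
\eqref{eq:lsc} gives
\[
\mld_p(X_T,\Delta_T+f_T^*H_1)\le\mu+b.
\]
Since $X_C$ is klt, Lemma \ref{lem:basic}(3) and \eqref{eq:drop} now yield
\[
\mld_{x_\gamma}(X_C,\Delta_C)
=\mld_p\Bigl(X_T,\Delta_T+\sum_{j=1}^bf_T^*H_j\Bigr)
\le\mu+b-(b-1)=\mu+1.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:add}
Let $M$ be as in Proposition \ref{prop:deep}. Let $(Y,\Gamma)$ be an lc pair of
positive dimension, and let $\phi\colon(Y,y)\to(Z,z)$ be a morphism whose image
meets $Z^\circ$. Then
\[
\mld_{(x,y)}(X_Y,\Delta_Y+f_Y^*\Gamma)\ge\mld_y(Y,\Gamma)+\mu,
\]
and equality holds if $\phi^*\mm_z\subset\mm_y^M$.
\end{thm}
\begin{proof}
Let $E$ be a prime divisor over $Y$ with center $y$. Choose a resolution $T\to Y$ on
which $E$ is a smooth divisor, and set $W=\{x\}\times E\subset X_T$. Near the generic
point of $E$, the crepant pullback of $\Gamma$ is $(1-a_E(Y,\Gamma))E$. By
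\eqref{eq:crepant}, every divisor $F$ over $X_T$ with center $W$ therefore satisfies
\begin{equation}\label{eq:sum}
a_F(X_Y,\Delta_Y+f_Y^*\Gamma)
=a_F(X_T,\Delta_T+f_T^*E)+e\cdot a_E(Y,\Gamma),
\end{equation}
where $e=\ord_Ff_T^*E\ge1$.

Every divisor $F$ over $X_Y$ with center $(x,y)$ arises in this way. Indeed, the
restriction of $\ord_F$ to $\CC(Y)$ is non-trivial, so it is a multiple of $\ord_E$
for some divisor $E$ with center $y$ \cite[Lemma 4.1]{BHJ17}. The center of $F$ on
$X_T$ then lies over $(x,y)$ and dominates $E$, so it is $W$.

The first term on the right-hand side of \eqref{eq:sum} is at least $\mu$ by
Lemma \ref{lem:generic}. The second is at least $\mld_y(Y,\Gamma)$, since
$a_E(Y,\Gamma)\ge0$. This proves the inequality.

Suppose that $\phi^*\mm_z\subset\mm_y^M$, and choose $E$ computing
$\mld_y(Y,\Gamma)$. Then $\ord_E\phi^*\mm_z\ge M$. By Lemma \ref{lem:generic} and
Proposition \ref{prop:deep}, there is a divisor $F$ with center $W$ such that
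$a_F(X_T,\Delta_T)=\mu+1$. We obtain
\[
\mu\le a_F(X_T,\Delta_T+f_T^*E)=\mu+1-e.
\]
Hence $e=1$, and the right-hand side of \eqref{eq:sum} is $\mu+\mld_y(Y,\Gamma)$.
\end{proof}

\begin{thm}\label{thm:lsc}
Suppose that $Z$ is of klt type at every point. Then the function
$\nu(x)=\vmld_x(X/Z,\Delta)$ is lower semi-continuous on the closed points of $X$.
\end{thm}
\begin{proof}
Let $B\to Z$ be a projective resolution. By Theorem \ref{thm:main}, the function for
$X_B\to B$ is the pullback of $\nu$. Since $X_B\to X$ is proper and surjective, we
may assume that $Z$ is smooth.

It suffices to prove the following statement.
\begin{itemize}
\item[$(\ast)$] If $V\subset X$ is a closed subvariety and $x\in V$, then $\nu$ is
constant on a dense open subset of $V$, with value at least $\nu(x)$.
\end{itemize}
Indeed, let $V$ be a component of the closure of $\{\nu\le a\}$. Its general value
is at most $a$, and $(\ast)$ then shows that $\nu\le a$ on all of $V$.

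To prove $(\ast)$, take a resolution $\sigma\colon S\to V$ and a point $s_0$ over
$x$. After shrinking $Z$ and $S$, choose an \'etale morphism $\rho\colon Z\to\Af^b$
and a general vector $w\in\Af^b$. Using the morphism
\[
S\times\Af^1\to\Af^b;\qquad(s,t)\mapsto\rho f\sigma(s)+tw,
\]
we form $(S\times\Af^1)\times_{\Af^b}Z$. It contains $S$ as a smooth divisor via
$s\mapsto(s,0,f\sigma(s))$. Let $T$ be the component containing $S$, and let
$h\colon T\to S$ be the projection, which is smooth of relative dimension one.

For $s\in S$, let $C_s$ be the component of $h^{-1}(s)$ through $s$. It is
transversal to $S$, and it is a test curve at $\sigma(s)$. Since $w$ is general,
$C_{s_0}$ meets the inverse image of $Z^\circ$. That inverse image is therefore dense
in $T$, so $C_s$ also meets it for general $s$.

Let $W\subset X_T$ be the image of $s\mapsto(\sigma(s),s)$, and set
\[
\Theta=\Delta_T+f_T^*S,\qquad m=\mld_{\eta_W}(X_T,\Theta).
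\]
Lemma \ref{lem:slice}, applied to $h\circ f_T$, gives $\nu(\sigma(s))=m$ for general
$s$.

Finally, let $H_1,\dots,H_l$ be the pullbacks by $h$ of coordinate hypersurfaces of
$S$ at $s_0$, where $l=\dim S=\dim W$. Set $p=(x,s_0)\in W$. By
Lemma \ref{lem:basic}(3), \eqref{eq:drop} and \eqref{eq:lsc}, we have
\[
\nu(x)=\mld_p\Bigl(X_T,\Theta+\sum_{j=1}^lf_T^*H_j\Bigr)
\le\mld_p(X_T,\Theta)-l\le m.
\]
This proves $(\ast)$.
\end{proof}

The klt type assumption on $Z$ was used only through the rational chain
connectedness of the fibers of a resolution. We do not know whether it is needed.

\begin{quest}
Does Theorem \ref{thm:main} hold for an arbitrary variety $Z$?
\end{quest}

\begin{thebibliography}{EMY03}

\bibitem[Amb99]{Amb99} F.~Ambro, \emph{On minimal log discrepancies},
Math. Res. Lett. \textbf{6} (1999), 573--580.

\bibitem[Art69]{Art69} M.~Artin, \emph{Algebraic approximation of structures over
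complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[BHJ17]{BHJ17} S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform
K-stability, Duistermaat--Heckman measures and singularities of pairs},
Ann. Inst. Fourier \textbf{67} (2017), 743--841.

\bibitem[EM04]{EM04} L.~Ein and M.~Musta\c{t}\u{a}, \emph{Inversion of adjunction for
local complete intersection varieties}, Amer. J. Math. \textbf{126} (2004),
1355--1365.

\bibitem[EMY03]{EMY03} L.~Ein, M.~Musta\c{t}\u{a} and T.~Yasuda, \emph{Jet schemes,
log discrepancies and inversion of adjunction}, Invent. Math. \textbf{153} (2003),
519--535.

\bibitem[GNS]{GNS} Y.~Gongyo, Y.~Nakamura and K.~Shibata, \emph{Lower
semi-continuity of minimal log discrepancies implies precise inversion of
adjunction for dlt pairs}, arXiv:2612.20564.

\bibitem[HM07]{HM07} C.~D.~Hacon and J.~McKernan, \emph{On Shokurov's rational
connectedness conjecture}, Duke Math. J. \textbf{138} (2007), 119--136.

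\bibitem[Kaw07]{Kaw07} M.~Kawakita, \emph{Inversion of adjunction on log
canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

\bibitem[K+92]{K+92} J.~Koll\'ar et al., \emph{Flips and abundance for algebraic
threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem[Lan]{Lan} A.~Landi, \emph{Minimal log discrepancies are lower
semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[Liu]{Liu} J.~Liu, \emph{Lower semicontinuity of minimal log discrepancies},
preprint (2026), liuxiv:2612.0030.

\bibitem[Mat89]{Mat89} H.~Matsumura, \emph{Commutative ring theory},
Cambridge University Press, 1989.

\bibitem[NS22]{NS22} Y.~Nakamura and K.~Shibata, \emph{Inversion of adjunction for
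quotient singularities}, Algebr. Geom. \textbf{9} (2022), 214--251.

\bibitem[NS25]{NS25} Y.~Nakamura and K.~Shibata, \emph{Inversion of adjunction for
quotient singularities II: non-linear actions}, Algebr. Geom. \textbf{12} (2025),
443--496.

\bibitem[NS26]{NS26} Y.~Nakamura and K.~Shibata, \emph{A counterexample to the PIA
conjecture for minimal log discrepancies}, Duke Math. J. \textbf{175} (2026),
1715--1736.

\bibitem[NS]{NS4} Y.~Nakamura and K.~Shibata, \emph{Precise inversion of adjunction
in dimension four}, arXiv:2611.38971.

\bibitem[Sho04]{Sho04} V.~V.~Shokurov, \emph{Letters of a bi-rationalist. V. Minimal
log discrepancies and termination of log flips}, Proc. Steklov Inst. Math.
\textbf{246} (2004), 315--336.

\end{thebibliography}

\end{document}
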